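\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of quantitative linear gravitational relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Had\v zi\'c and Schrecker on the
decay of the gravitational force for the radial Vlasov-Poisson system,
linearised around small polytropic shells surrounding a point mass. The steady
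particle flow, normalised to have period one, is regular across the trapped
circular orbits. Phase mixing therefore follows from integration by parts in the
physical phase space, and the linearised problem reduces to a Volterra equation
with a small integrable kernel. No action-angle variables, normal forms or
spectral theory are needed. For integer regularity indices the argument also
improves the known estimate by two derivatives and one power of time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A galaxy in which collisions are negligible is described by the gravitational
Vlasov-Poisson system \cite{BT}. Although this system has no dissipation, the
field of a perturbed galaxy is expected to settle down through phase mixing, an
idea that goes back to Lynden-Bell \cite{LB}. Had\v zi\'c and Schrecker \cite{HS}
obtained the first decay rates for the linearised dynamics around a family of
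nontrivial compactly supported equilibria. The main obstacle in their work is
\emph{trapping}: the steady flow has a curve of elliptic points, at which
action-angle variables degenerate. They overcome it with a Birkhoff-Poincar\'e
normal form, a regularity theory for Fourier coefficients near that curve, and a
limiting absorption principle. The purpose of this paper is to prove their
theorem, in a stronger form, without any of these tools.

We work in radial symmetry, with a point mass $M>0$ at the origin. The
phase-space variables are $x=(r,w,L)$, where $r$ is the radius, $w$ the radial
velocity and $L$ the squared modulus of the angular momentum. The system reads
\[
\pa_tF+w\pa_rF-\pa_r\Big(U_F-\frac Mr+\frac L{2r^2}\Big)\pa_wF=0,
\]
where the potential of a phase-space density $g$ is determined by
\begin{equation}\label{E:POISSON}
\pa_rU_g(r)=\frac{4\pi^2}{r^2}\int_0^r\iint g(s,w,L)\diff w\diff L\diff s,
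\qquad U_g(\infty)=0.
\end{equation}

\subsection{Steady states}

The equilibria under consideration are the polytropic shells
\begin{equation}\label{E:SS}
\bar F=\eta\,\varphi(E,L),\qquad \varphi(E,L)=(E_0-E)_+^\mu(L-L_0)_+^\nu,
\qquad \mu>2,\quad \nu>1,
\end{equation}
where $\eta\ge0$, $L_0>0$ and, with $\bar U=U_{\bar F}$,
\[
E=\frac{w^2}2+\Psi_L(r),\qquad \Psi_L(r)=\bar U(r)-\frac Mr+\frac L{2r^2}.
\]
They are parametrised by $\kappa=E_0-\bar U(0)$; see \cite{HRSS,St} for their
construction. We fix $M,L_0,\mu,\nu$ and
\begin{equation}\label{E:KAPPA}
-\frac{M^2}{2L_0}<\kappa<0.
\end{equation}
This range contains the single-gap range $-2^{-2/3}M^2/(2L_0)<\kappa<0$ assumed in
\cite{HS}. All constants $c,C$ may depend on these five parameters, but not on
$\eta$. We set
\[
D=\{E<E_0,\ L>L_0\},\qquad \Om=\overline D,\qquad
q=|\varphi'|=\mu(E_0-E)_+^{\mu-1}(L-L_0)_+^\nu,
\]
where $\varphi'=\pa_E\varphi$. By Lemma~\ref{L:SS} below, the spatial extent
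$[R_{\min},R_{\max}]$ of $\Om$ lies in the fixed interval
$J=[L_0/(2M),M/|\kappa|]$. The regularity of the steady state enters through
\begin{equation}\label{E:NSTAR}
n_*=\max\big\{n\in\mathbb N:\ n<\min\{\mu,\nu+1\}\big\}\ge2.
\end{equation}

\subsection{Main result}

The linearised problem is
\begin{equation}\label{E:LIN}
\pa_tf+\T f+\eta\,w\,\pa_rU_{qf}=0,\qquad f(0)=f_0,\qquad
\T=w\pa_r-\Psi_L'(r)\pa_w.
\end{equation}
It has a unique solution in $\mathscr H=L^2(\Om,q\diff x)$, given by Duhamel's
formula (see Section~\ref{S:DUHAMEL}). As in \cite{HS}, the data satisfy
\begin{equation}\label{E:ORTH}
(f_0,\phi)_{\mathscr H}=0\quad\text{for all }\phi=\phi(E,L)\in\mathscr H.
\end{equation}
We write $C^n(\Om)$ for the functions whose derivatives of order at most $n$ in
$D$ extend continuously to $\Om$, and $\jb t=1+t$.

\begin{theorem}\label{T:MAIN}
There exist $\eta_0,C>0$ with the following property. Consider a steady state
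\eqref{E:SS}--\eqref{E:KAPPA} with $0\le\eta<\eta_0$ and an integer
$1\le n\le n_*$. If $f_0\in C^n(\Om)$ satisfies \eqref{E:ORTH}, then the solution
of \eqref{E:LIN} obeys, for all $t\ge0$,
\begin{equation}\label{E:MAIN}
\|U_{qf}(t)\|_{C^{n+2-b}(J)}\le C\jb t^{-b}\|f_0\|_{C^n(\Om)},
\qquad b=1,\dots,n.
\end{equation}
\end{theorem}

The main theorem of \cite{HS} follows. We allow $K$ and $b$ to be real, with
non-integer orders understood as H\"older norms.

\begin{corollary}[{\cite[Theorem 1.1]{HS}}]\label{C:HS}
Let $0\le\eta<\eta_0$, let $k\ge1$ be an integer, and let $f_0\in C^k(\Om)$
satisfy \eqref{E:ORTH}. With $K=\min\{\mu-1,\nu,k\}$,
\[
\|\pa_rU_{|\varphi'|f}(t)\|_{C^{K-1-b}([R_{\min},R_{\max}])}
\le\frac{C\|f_0\|_{C^K(\Om)}}{(1+t)^b},\qquad 0\le b\le K-1.
\]
\end{corollary}

Both statements are proved in Section~\ref{S:PROOF}.

\begin{remark}
If $K$ is an integer we may take $n=K$. Then \eqref{E:MAIN} controls two more
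derivatives than Corollary~\ref{C:HS} at each rate $b=1,\dots,K-1$. It also shows
that the force and the density decay like $t^{-K}$, whereas \cite{HS} gives
$t^{-(K-1)}$ and $t^{-(K-2)}$ respectively.
\end{remark}

\begin{remark}
For $n\ge2$ the solution scatters to a solution of the pure transport equation;
see Corollary~\ref{C:SCAT}.
\end{remark}

Damping without a rate for shells around a point mass was established in
\cite{HRSS,St}. For the pure transport equation $\pa_tf+\T f=0$, limited rates for
data reaching the elliptic points are proved in \cite{HRSS2}. Chaturvedi and Luk
\cite{CL} obtain rates that grow with the regularity, and a long-time nonlinear
result, for data in the Kepler potential supported away from circular orbits. Eo
\cite{Eo} treats the analogous problem near the Schwarzschild spacetime. Such a
support condition is not preserved by \eqref{E:LIN} when $\eta>0$, and \cite{HS}
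contains the only earlier proof of Corollary~\ref{C:HS} known to us.

Reducing a linearised Vlasov equation to a Volterra equation is standard for
homogeneous plasmas \cite{MV}. For inhomogeneous states of the Vlasov-HMF model,
where the Volterra equations are scalar, this was carried out by Faou, Horsin and
Rousset \cite{FHR}; see \cite{FRS} for a nonlinear sequel.

\subsection{Strategy of the proof}

Let $\Phi_t$ be the flow of $\T$, let $T$ be its period function, and let
$\om=1/T$.

\emph{A regular circle action.} The angle of a point on its orbit is singular at
an elliptic point, but the \emph{rotation} by a given angle,
$\Theta_\theta(x)=\Phi_{\theta T(x)}(x)$, is not. Indeed, a one-line formula shows
that $T$ is a regular function of $(r,w,L)$ on all of $\Om$. The formula comes from
a substitution that is classical in the study of period functions; see for
example \cite{Sch}. Thus
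\[
g(\Phi_{-t}x)=G(t\om(x),x),\qquad G(\theta,x)=g(\Theta_{-\theta}x),
\]
where $G$ is periodic in $\theta$ and as regular as $g$. This observation takes
the place of the normal form and the regularity theory at trapping in \cite{HS}.

\emph{Non-stationary phase.} For small $\eta$ we have $\pa_L\om<0$ at fixed
$(r,w)$. In the velocity integral that defines the density we can therefore use
$y=\om$ in place of $L$. Each integration by parts in $y$ gains a factor $t^{-1}$,
and $r$-derivatives produce no factors of $t$. This mechanism is not new.
Integration by parts in $L$ is used in \cite{CL}, and our variables $(r,w,y)$ are
those of the foliation in \cite{HS}, whose remaining coordinate is $z=w^2/2$. The
point here is that, in these variables, the elliptic points need no separate
treatment.

\emph{The Volterra equation.} The source term in \eqref{E:LIN} is
$-\eta\T U_{qf}$, a derivative along the flow. The first integration by parts
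removes this derivative, so $j$ integrations by parts cost exactly $j$ derivatives
of the potential. The Poisson equation returns two derivatives, a gain that is also
important in \cite{CL}. With $j=2$, the kernel of the Volterra equation for
$U_{qf}$ loses no regularity and has norm $O(\eta\jb t^{-2})$. It can then be
absorbed, and this replaces the resolvent analysis of \cite{HS}.

\medskip
\noindent{\bf Plan of the paper.} Section~\ref{S:FLOW} derives the properties of
the steady state and of its flow. Section~\ref{S:PT} proves the phase-mixing
estimate, and Section~\ref{S:DECAY} applies it to \eqref{E:LIN}. No result of the
works cited above is used in the proofs.

\section{The steady flow and regularity at trapping}\label{S:FLOW}

\subsection{Uniform bounds on the steady state}

Let
\[
V=\bar U-\bar U(0),\qquad E^0=\frac{w^2}2-\frac Mr+\frac L{2r^2},\qquad
\Om^0=\{E^0\le\kappa,\ L\ge L_0\}.
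\]
Since $\kappa<0$, on $\Om^0$ we have $M/r\ge|\kappa|$ and $M/r\ge L_0/(2r^2)$.
Hence $r\in J$ there, and $\Om^0$ is compact.

\begin{lemma}\label{L:SS}
Let $0\le\eta\le1$. Then $\Om\subset\Om^0$, and
$\|V\|_{C^{n_*+4}(I)}\le C_I\eta$ for each compact interval $I\subset(0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{E:POISSON}, $V\ge0$. As $E_0-E=\kappa-V-E^0$, we get
$\Om\subset\Om^0$. Integrating \eqref{E:SS} in $w$ and $L$ gives
\[
V'(r)=\frac{4\pi}{r^2}\int_0^rs^2\bar\rho(s)\diff s,\qquad
\bar\rho(r)=c_{\mu,\nu}\,\eta\,r^{2\nu}
\Big(\kappa-V(r)+\frac Mr-\frac{L_0}{2r^2}\Big)_+^{\mu+\nu+\frac32}.
\]
We may assume $I\supset J$. The density $\bar\rho$ is supported in $J$ and, since
$V\ge0$, it is bounded by $C\eta$. Thus $\|V\|_{C^2(I)}\le C\eta$. The exponent
$\mu+\nu+\frac32$ exceeds $n_*+2$. So, for $i\le n_*+2$, a bound on
$\|V\|_{C^i(I)}$ gives $\|\bar\rho\|_{C^i(I)}\le C\eta$ and then
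$\|V\|_{C^{i+2}(I)}\le C\eta$. The claim follows by induction.
\end{proof}

\begin{lemma}\label{L:WEIGHT}
Let $0\le\eta\le1$. The derivatives of $q$ of order at most $n_*-1$ are bounded by
$C$ in $D$ and tend to zero at $\pa D$. Moreover, for every $r$,
\begin{equation}\label{E:WEIGHT}
\sum_{|\beta|\le n_*}\iint_{\{(w,L):\,(r,w,L)\in D\}}|\pa^\beta q|\diff w\diff L\le C.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:SS}, $\pa^\beta q$ is a sum of bounded multiples of
\[
(E_0-E)^{\mu-1-i}(L-L_0)^{\nu-i'},\qquad i+i'\le|\beta|.
\]
By \eqref{E:NSTAR} both exponents are positive unless $i$ or $i'$ equals $n_*$. In
that case one exponent is positive and the other exceeds $-1$. For fixed $(r,w)$
the section of $D$ is an interval $L_0<L<L_1(r,w)$, on which
$E_0-E=(L_1-L)/(2r^2)$. Each term is therefore integrable in $L$, uniformly in
$(r,w)$, and $w$ ranges over a bounded set.
\end{proof}

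\subsection{The period function}

The flow $\Phi_t$ of $\dot r=w$, $\dot w=-\Psi_L'(r)$, $\dot L=0$ preserves $E$,
$L$ and Lebesgue measure. In particular it preserves $D$, $\Om$ and $q$.

\begin{lemma}\label{L:PERIOD}
For all sufficiently small $\eta$, each level set of $(E,L)$ in $\Om$ is a single
orbit. There is a function $T$, constant on orbits, with $\Phi_{T(x)}(x)=x$ and
\begin{equation}\label{E:PERIOD}
\|T\|_{C^{n_*+1}(\Om^0)}\le C,\qquad T\ge c>0,\qquad \pa_LT\ge c>0
\quad\text{on }\Om^0.
\end{equation}
Here $\pa_L$ is taken at fixed $(r,w)$.
\end{lemma}

\begin{proof}
We have $r^3\Psi_L'(r)=r(M+r^2V'(r))-L$, and $r^2V'$ is nonnegative and
nondecreasing. So $\Psi_L$ has exactly one critical point $r_L$. It is a
nondegenerate minimum, and it is $C^{n_*+3}$ in $L$. By Taylor's formula,
\[
\Psi_L(r)-\Psi_L(r_L)=\frac{u^2}2,\qquad
u=(r-r_L)\Big(2\int_0^1(1-s)\Psi_L''\big(r_L+s(r-r_L)\big)\diff s\Big)^{1/2}.
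\]
The integral is positive, so $u$ is a $C^{n_*+2}$ function of $(r,L)$. From
$u\,\pa_ru=\Psi_L'$ and $\pa_ru(r_L,L)=\Psi_L''(r_L)^{1/2}$ we see that
$\pa_ru>0$ everywhere. Let $r=\chi(u,L)$ be the inverse function, which is also
$C^{n_*+2}$. In the variables $(u,w)$ the equations of motion become
\[
\dot u=\frac{w}{\pa_u\chi(u,L)},\qquad \dot w=-\frac{u}{\pa_u\chi(u,L)}.
\]
This is a rotation with angular speed $1/\pa_u\chi$ along the circles
$u^2+w^2=\mathrm{const}$, which are the level sets of $E$ at fixed $L$. One
revolution takes the time
\begin{equation}\label{E:TFORMULA}
T=\int_0^{2\pi}(\pa_u\chi)(u\cos\vartheta+w\sin\vartheta,L)\diff\vartheta,
\end{equation}
provided the circle lies in the domain of $\chi$. We use \eqref{E:TFORMULA} as the
definition of $T$, also at the rest points $u=w=0$. It is manifestly a
$C^{n_*+1}$ function of $(u,w,L)$, and hence of $(r,w,L)$.

It remains to compare with the case $\eta=0$, denoted by a superscript $0$ and
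computed in Appendix~\ref{A:KEPLER}. Let $\eta\to0$. By Lemma~\ref{L:SS} and the
implicit function theorem, $u\to u^0$ in $C^{n_*+2}_{\rm loc}$, and
$\chi\to\chi^0$ in $C^{n_*+2}$ on compact subsets of the domain
$\{L>0,\ u<M/\sqrt L\}$ of $\chi^0$. On $\Om^0$ we have
\[
(u^0)^2+w^2=M^2/L+2E^0\le M^2/L-2|\kappa|.
\]
Hence, for small $\eta$ and $x\in\Om^0$, the arguments of $\pa_u\chi$ in
\eqref{E:TFORMULA} stay in one such compact subset. Therefore $T$ is defined on
$\Om^0$, and $T\to T^0=2\pi M(-2E^0)^{-3/2}$ in $C^{n_*+1}(\Om^0)$. Since $T^0$ and
$\pa_LT^0=3\pi Mr^{-2}(-2E^0)^{-5/2}$ are positive on $\Om^0$, we obtain
\eqref{E:PERIOD}.
\end{proof}

\subsection{The circle action and the initial data}

From now on $\eta$ is so small that Lemma~\ref{L:PERIOD} applies. We define
\[
\om=\frac1T,\qquad \Theta_\theta(x)=\Phi_{\theta T(x)}(x),\qquad
\Pi g(x)=\int_0^1g(\Theta_\theta x)\diff\theta.
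\]
The map $(\theta,x)\mapsto\Theta_\theta x$ is $1$-periodic in $\theta$. Its
derivatives of order at most $n_*$ are bounded on $\R\times\Om$, uniformly in
$\eta$. This follows from Lemmas~\ref{L:SS} and~\ref{L:PERIOD} and the
differentiable dependence of solutions of ODEs on their initial data, since only
times $0\le t\le\max T$ are involved.

\begin{lemma}\label{L:DATA}
Let $1\le n\le n_*$, and let $f_0\in C^n(\Om)$ satisfy \eqref{E:ORTH}. Then
$f_0=\T h_0$ for some $h_0$ with $\|h_0\|_{C^n(\Om)}\le C\|f_0\|_{C^n(\Om)}$.
\end{lemma}

\begin{proof}
The orbit average $\Pi f_0$ is a function of $(E,L)$. It is the bounded pointwise
limit of $\tau^{-1}\int_0^\tau f_0\circ\Phi_t\diff t$ as $\tau\to\infty$. As
$\Phi_t$ preserves $q\diff x$ and $\Pi f_0$, condition \eqref{E:ORTH} gives
\[
\|\Pi f_0\|_{\mathscr H}^2
=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau(f_0\circ\Phi_t,\Pi f_0)_{\mathscr H}\diff t
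=(f_0,\Pi f_0)_{\mathscr H}=0.
\]
Put $h_0=T\int_0^1\theta\,f_0\circ\Theta_\theta\diff\theta$, which satisfies the
stated bound. Since $T$ is constant on orbits,
\[
\T h_0=\int_0^1\theta\,\pa_\theta(f_0\circ\Theta_\theta)\diff\theta
=f_0-\Pi f_0=f_0.\qedhere
\]
\end{proof}

\section{Decay for pure transport}\label{S:PT}

For $h\in C^1(\Om)$ let
\[
\K(t)h=U_{q\,(\T h)\circ\Phi_{-t}}.
\]
This is the potential generated by the solution of the pure transport equation
with datum $\T h$.

\begin{theorem}\label{T:PT}
Let $a\ge0$ and $j\ge1$ be integers with $a+j\le n_*$. Then, for all $t\ge0$,
\begin{equation}\label{E:PT}
\|\K(t)h\|_{C^{a+2}(J)}\le C\jb t^{-j}\|h\|_{C^{a+j}(\Om)}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\sigma(t,r)=\iint q\,(\T h)\circ\Phi_{-t}\diff w\diff L$, which is supported
in $J$. By \eqref{E:POISSON},
$\|\K(t)h\|_{C^{a+2}(J)}\le C\|\sigma(t)\|_{C^a(J)}$. It suffices to bound
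$\pa_r^a\sigma$, since lower derivatives correspond to smaller values of $a$.

\emph{Step 1: the frequency as a variable.} Set
$G(\theta,x)=h(\Theta_{-\theta}x)-\Pi h(x)$. This function is $1$-periodic with
mean zero in $\theta$, and it satisfies
\[
\|G\|_{C^{a+j}(\R\times\Om)}\le C\|h\|_{C^{a+j}(\Om)},\qquad
(\T h)(\Phi_{-t}x)=-\om(x)\,(\pa_\theta G)(t\om(x),x).
\]
The $L$-sections of $\Om^0$ are intervals, and $\pa_L\om\le-c$ by
\eqref{E:PERIOD}. So $(r,w,L)\mapsto(r,w,y)=(r,w,\om)$ is injective on $\Om^0$ and
maps $D$ diffeomorphically onto an open set $\tilde D$. The inverse
$L=\Lambda(r,w,y)$ is bounded in $C^{n_*+1}$, uniformly in $\eta$. As
$\pa_y\Lambda<0$, we obtain
\begin{equation}\label{E:SIGMA}
\sigma(t,r)=\iint(\pa_\theta A)(ty,r,w,y)\diff y\diff w,
\end{equation}
where
\[
A(\theta,r,w,y)=y\,\pa_y\Lambda\;q(r,w,\Lambda)\,G(\theta,r,w,\Lambda)
\]
on $\R\times\tilde D$, and $A=0$ elsewhere.

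The function $A$ is $C^{a+j}$ on $\R\times\tilde D$ and has mean zero in $\theta$.
Consider a derivative of $A$ of total order at most $a+j$. By
Lemma~\ref{L:WEIGHT}, if at most $n_*-1$ of the differentiations are in $(r,w,y)$,
then this derivative is bounded by $C\|h\|_{C^{a+j}(\Om)}$ and tends to zero at
$\pa\tilde D$, uniformly in $\theta$. Also, by \eqref{E:WEIGHT},
\begin{equation}\label{E:TOP}
\iint\sup_\theta|\pa_y^j\pa_r^aA|\diff y\diff w\le C\|h\|_{C^{a+j}(\Om)}.
\end{equation}
Since $a\le n_*-1$, we may differentiate \eqref{E:SIGMA} under the integral sign:
\begin{equation}\label{E:DSIGMA}
\pa_r^a\sigma(t,r)=\iint(\pa_\theta\pa_r^aA)(ty,r,w,y)\diff y\diff w.
\end{equation}
The integrand is bounded by $C\|h\|_{C^{a+j}(\Om)}$, which proves \eqref{E:PT} for
$t\le1$.

\emph{Step 2: integration by parts.} For a $1$-periodic function $B$ of mean zero,
let $PB(\theta)=\int_0^1sB(\theta+s)\diff s$. Then $PB$ is $1$-periodic with mean
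zero, $\pa_\theta PB=B$, and $\sup|PB|\le\sup|B|$.

Fix $(r,w)$ and put $B_i=P^i\pa_y^i\pa_r^aA$ for $0\le i\le j-1$. Because
$a+i\le n_*-1$, the function $B_i$ vanishes at both ends of the $y$-section of
$\tilde D$. Integrating $\frac{\diff}{\diff y}[B_i(ty,y)]$ over this interval gives
\[
\int(\pa_\theta B_i)(ty,y)\diff y=-\frac1t\int(\pa_yB_i)(ty,y)\diff y.
\]
For $i\le j-2$ we have $\pa_yB_i=\pa_\theta B_{i+1}$. Applying the identity $j$
times in \eqref{E:DSIGMA}, we find
\[
\pa_r^a\sigma(t,r)=(-t)^{-j}\iint(P^{j-1}\pa_y^j\pa_r^aA)(ty,r,w,y)\diff y\diff w.
\]
Together with \eqref{E:TOP}, this proves \eqref{E:PT} for $t\ge1$.
\end{proof}

\section{Decay for the linearised flow}\label{S:DECAY}

\subsection{The Volterra equation}\label{S:DUHAMEL}

Let $1\le n\le n_*$. The transport group $g\mapsto g\circ\Phi_{-t}$ is strongly
continuous on both $\mathscr H$ and $C^n(\Om)$. The operator
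$g\mapsto w\,\pa_rU_{qg}$ is bounded on both spaces as well. On $\mathscr H$ this
follows from \eqref{E:POISSON} and the Cauchy-Schwarz inequality. On $C^n(\Om)$ it
holds because $qg$, extended by zero, is $C^{n-1}$ by Lemma~\ref{L:WEIGHT}, so that
$\|U_{qg}\|_{C^{n+1}(J)}\le C\|g\|_{C^n(\Om)}$.

Picard iteration therefore solves Duhamel's formula
\begin{equation}\label{E:DUHAMEL}
f(t)=f_0\circ\Phi_{-t}-\eta\int_0^t\big(w\,\pa_rU_{qf}(s)\big)\circ\Phi_{s-t}\diff s
\end{equation}
uniquely and globally in each space. For $f_0\in C^n(\Om)\subset\mathscr H$ the two
solutions coincide, and hence $U:=U_{qf}\in C([0,\infty);C^{n+1}(J))$.

We regard $U(s)$ as a function on $\Om$ that depends only on $r$, so that
$w\,\pa_rU=\T U$. If $f_0$ satisfies \eqref{E:ORTH}, then Lemma~\ref{L:DATA} and
\eqref{E:DUHAMEL} give
\begin{equation}\label{E:VOLTERRA}
U(t)=\K(t)h_0-\eta\int_0^t\K(t-s)U(s)\diff s.
\end{equation}

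\subsection{Proof of the main theorem}\label{S:PROOF}

\begin{proof}[Proof of Theorem~\ref{T:MAIN}]
By linearity we may assume $\|f_0\|_{C^n(\Om)}=1$. We write $\|\cdot\|_i$ for the
norm of $C^i(J)$. Theorem~\ref{T:PT} with $(a,j)=(n-b,b)$ yields
\begin{equation}\label{E:FAR}
\|\K(t)h\|_{n+2-b}\le C\jb t^{-b}\|h\|_{C^n(\Om)},\qquad 1\le b\le n.
\end{equation}
In particular $\|\K(t)h_0\|_{n+2-b}\le C\jb t^{-b}$. With $j=2$, and for $h=h(r)$,
the same theorem yields
\begin{equation}\label{E:NEAR}
\|\K(t)h\|_i\le C\jb t^{-2}\|h\|_i,\qquad 2\le i\le n_*.
\end{equation}

\emph{Step 1: $2\le b\le n$.} The quantity
\[
Z(t)=\max_{2\le b\le n}\ \sup_{0\le s\le t}\jb s^b\|U(s)\|_{n+2-b}
\]
is finite and nondecreasing, and $\|U(s)\|_n\le Z(t)\jb s^{-2}$ for $s\le t$. In
\eqref{E:VOLTERRA} we use \eqref{E:FAR} for $s\le t/2$, and \eqref{E:NEAR} with
$i=n+2-b$ for $s\ge t/2$. This gives
\begin{align*}
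\|U(t)\|_{n+2-b}
&\le\frac C{\jb t^b}+C\eta Z(t)\Big(\int_0^{t/2}\frac{\diff s}{\jb{t-s}^b\jb s^2}
+\int_{t/2}^t\frac{\diff s}{\jb{t-s}^2\jb s^b}\Big)\\
&\le C\jb t^{-b}\big(1+\eta Z(t)\big).
\end{align*}
Hence $Z(t)\le C+C\eta Z(t)$. If $\eta_0$ is small enough, then $Z(t)\le2C$ for all
$t$.

\emph{Step 2: $b=1$.} If $n\ge2$, then \eqref{E:FAR} and the bound
$\|U(s)\|_n\le C\jb s^{-2}$ from Step 1 give
\[
\|U(t)\|_{n+1}\le\frac C{\jb t}+C\eta\int_0^t\frac{\diff s}{\jb{t-s}\jb s^2}
\le\frac C{\jb t}.
\]
If $n=1$, let $Z(t)=\sup_{s\le t}\jb s\|U(s)\|_2$. Since $n_*\ge2$, we may apply
\eqref{E:NEAR} with $i=2$ to get
\[
\|U(t)\|_2\le\frac C{\jb t}+C\eta Z(t)\int_0^t\frac{\diff s}{\jb{t-s}^2\jb s}
\le\frac C{\jb t}\big(1+\eta Z(t)\big),
\]
and we conclude as in Step 1.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:HS}]
Let $n=\lfloor K\rfloor$. Then $1\le n\le n_*$ and
$\|f_0\|_{C^n(\Om)}\le\|f_0\|_{C^K(\Om)}$. Given $0\le b\le K-1$, put
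$b'=\max\{1,\lceil b\rceil\}$. Since $K-1<n$, we have
\[
1\le b'\le n,\qquad b'\ge b,\qquad n+1-b'\ge n-b>K-1-b.
\]
Thus $\|\pa_rU(t)\|_{C^{K-1-b}([R_{\min},R_{\max}])}\le C\|U(t)\|_{C^{n+2-b'}(J)}$,
and the claim follows from \eqref{E:MAIN} with $b'$ in place of $b$.
\end{proof}

\begin{corollary}\label{C:SCAT}
In the setting of Theorem~\ref{T:MAIN}, let $n\ge2$. Then there is
$f_\infty\in C^0(\Om)$ such that
\[
\|f(t)\circ\Phi_t-f_\infty\|_{C^0(\Om)}\le C\eta\jb t^{1-n}\|f_0\|_{C^n(\Om)}.
\]
\end{corollary}

\begin{proof}
By \eqref{E:DUHAMEL},
$f(t)\circ\Phi_t=f_0-\eta\int_0^t(w\,\pa_rU(s))\circ\Phi_s\diff s$. By
\eqref{E:MAIN} with $b=n$, the integrand is bounded by
$C\jb s^{-n}\|f_0\|_{C^n(\Om)}$.
\end{proof}

\appendix

\section{The Kepler period}\label{A:KEPLER}

For $\eta=0$ the effective potential is
\[
-\frac Mr+\frac L{2r^2}
=-\frac{M^2}{2L}+\frac12\Big(\frac M{\sqrt L}-\frac{\sqrt L}r\Big)^2.
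\]
In the notation of Lemma~\ref{L:PERIOD}, and with $\alpha=M/\sqrt L$, this gives
\[
u^0=\alpha-\frac{\sqrt L}r,\qquad
\chi^0(u,L)=\frac{\sqrt L}{\alpha-u}\quad(u<\alpha),\qquad
\ell^2:=(u^0)^2+w^2=\alpha^2+2E^0.
\]
For $E^0<0$, formula \eqref{E:TFORMULA} reduces to Kepler's third law:
\[
T^0=\int_0^{2\pi}\frac{\sqrt L\diff\vartheta}{(\alpha-\ell\cos\vartheta)^2}
=\frac{2\pi\alpha\sqrt L}{(\alpha^2-\ell^2)^{3/2}}
=\frac{2\pi M}{(-2E^0)^{3/2}}.
\]

\end{document}
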